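\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\enspace\ignorespaces}
\allowdisplaybreaks

\title{\large\textbf{Liouville and classification theorems for Lane-Emden type
systems under the borderline Pohozaev condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

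\begin{abstract}
We determine all positive classical solutions of
\[
-\Delta u=f(v),\qquad -\Delta v=g(u)\qquad\text{in }\R^N,\quad N\ge3,
\]
when $f,g$ are positive, continuous and nondecreasing, and their primitives satisfy
\[
\frac{F(t)}{tf(t)}+\frac{G(s)}{sg(s)}\ge\frac{N-2}{N}\qquad(s,t>0).
\]
Solutions exist exactly when $f,g$ are multiples of a critical pair of powers near
zero, and then every solution is a bubble. No gap in this inequality, no further
growth condition and no condition at infinity is assumed. The theorem contains the
Lane-Emden conjecture and the classification on the critical hyperbola, both proved
recently for pure powers. It extends to differential inequalities, and so to systems
that are not variational, cooperative or autonomous. The proof combines the interval
comparison of OpenAI with a cutoff function adapted to the solution at every scale.
\\[0.3em]
\textbf{Keywords:} Lane-Emden system, Liouville theorem, Pohozaev condition,
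critical hyperbola, radial symmetry.\\[0.3em]
\textbf{AMS Subject Classification (2020):} 35J47, 35B53, 35B33, 35B06.
\end{abstract}

\section{Introduction}

This paper concerns positive solutions $u,v\in C^2(\R^N)$, $N\ge3$, of
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u=f(v), & x\in\R^N,\\
-\Delta v=g(u), & x\in\R^N.
\end{cases}
\end{equation}
The model case is the Lane-Emden system, where $f(t)=t^p$, $g(t)=t^q$ and $p,q>0$.
The pair $(p,q)$ is critical if
\begin{equation}\label{eq:critical}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N},
\end{equation}
and subcritical if the left-hand side is larger. The Lane-Emden conjecture states
that subcritical pairs admit no positive solution. For all other pairs there are
positive radial solutions \cite{Lions,SZ98}. For a critical pair, let $(U,V)$ be the
one with $U(0)=1$; see \cite{HV}. A \emph{$(p,q)$-bubble} is a pair
\[
\bigl(aU(\lambda(x-x_0)),\ bV(\lambda(x-x_0))\bigr),
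\qquad a,b,\lambda>0,\quad x_0\in\R^N.
\]

Mitidieri \cite{Mit93} treated radial solutions. The conjecture was proved for $N=3$
by Serrin and Zou \cite{SZ96} and Pol\'a\v cik, Quittner and Souplet \cite{PQS}, and
for $N=4$ by Souplet \cite{Souplet}. In higher dimensions, parts of the subcritical
region were covered in \cite{BM,Souplet,LLW}. Lu and Zhang \cite{LuZhang} covered a
disk tangent to the hyperbola \eqref{eq:critical}.

In September 2026, OpenAI \cite{OpenAI} proved the whole conjecture, also with
H\'enon weights, by comparing the intervals in which lines meet the superlevel sets
of the two sources. Guo, Hu, Peng and Yuan \cite{GHPY} then showed that for critical
powers every positive solution is a bubble. Their proof uses scale invariance and an
isolation property of $(U,V)$. Mitidieri \cite{Mit26} gave a second proof of the
conjecture. It yields nonexistence for nondecreasing $f,g$ under lower power bounds
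and a strict gap in the ratios of the primitives to the nonlinearities. Related
weighted systems are studied by Hu, Long and Zou \cite{HLZ}.

For the scalar equation, general nonlinearities can be treated up to the critical
threshold itself; see Li and Zhang \cite{LiZhang}, the recent paper \cite{Dich}, and
the survey of methods in \cite{QS}. Moving spheres give similar results for systems
\cite{RZ}, but they compare both nonlinearities with the single exponent
$(N+2)/(N-2)$. Our main result reaches the threshold along the whole hyperbola.
Write $F(t)=\int_0^tf$ and $G(t)=\int_0^tg$.

\begin{theorem}\label{thm:main}
Let $N\ge3$, and let $f,g:(0,\infty)\to(0,\infty)$ be continuous and nondecreasing,
with
\begin{equation}\label{eq:poh}
\frac{F(t)}{tf(t)}+\frac{G(s)}{sg(s)}\ge\frac{N-2}{N}\qquad\text{for all }s,t>0.
\end{equation}
Then \eqref{eq:system} has a positive classical solution if and only if $f(t)/t^p$
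and $g(t)/t^q$ are constant near $t=0$ for some critical pair $(p,q)$. In that case
every positive classical solution is a $(p,q)$-bubble.
\end{theorem}

Supercritical powers show that the constant in \eqref{eq:poh} cannot be lowered.
We deduce Theorem \ref{thm:main} from a statement that involves no equation. Let
$F^*(\zeta)=\sup_{t\ge0}(t\zeta-F(t))$, and define $G^*$ in the same way.

\begin{theorem}\label{thm:ineq}
Let $N\ge3$, let $(p,q)$ be critical or subcritical, and let
$f,g:(0,\infty)\to(0,\infty)$ be nondecreasing. Suppose that $u,v\in C^2(\R^N)$ are
positive and
\begin{equation}\label{eq:ineq}
\begin{aligned}
-\Delta u&\ge f(v),&\qquad F^*(-\Delta u)&\le\tfrac p{p+1}\,v\,(-\Delta u),\\
-\Delta v&\ge g(u),&\qquad G^*(-\Delta v)&\le\tfrac q{q+1}\,u\,(-\Delta v).
\end{aligned}
\end{equation}
Then $(p,q)$ is critical and $(u,v)$ is a $(p,q)$-bubble.
\end{theorem}

The proof also applies to Hamiltonians that couple the two components.

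\begin{theorem}\label{thm:H}
Let $N\ge3$ and let $(p,q)$ be critical. Let $H\in C^1([0,\infty)^2)$ be convex with
$H(0,0)=0$. Assume that $H_u,H_v$ are nondecreasing in each variable and positive on
$(0,\infty)^2$, and that
\begin{equation}\label{eq:pohH}
H(s,t)\ge\frac{sH_u(s,t)}{q+1}+\frac{tH_v(s,t)}{p+1}\qquad\text{for all }s,t\ge0.
\end{equation}
Then every positive classical solution of $-\Delta u=H_v(u,v)$, $-\Delta v=H_u(u,v)$
in $\R^N$ is radial about some point, and equality holds in \eqref{eq:pohH} at
$(u(x),v(x))$ for every $x$.
\end{theorem}

\begin{remark}\rm
Let $(p,q)$ be critical and let the second equation be $-\Delta v=u^q$. There is no
positive solution if the first equation is
\[
-\Delta u=\frac{v^p}{\log^k(2+v)}\quad\text{with small }k>0,
\qquad\text{or}\qquad -\Delta u=v^p+a\,v^{p_0}\quad\text{with }0<p_0<p.
\]
Here $a=a(x,u,v,\nabla u,\nabla v)$ may be any function with
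$1\le a^{1/p_0}\le\frac{p(p_0+1)}{p_0(p+1)}$. The first example follows from
Theorem \ref{thm:main}. For the second, apply Theorem \ref{thm:ineq} with
$f(t)=t^p+t^{p_0}$ and use
$(F_1+F_2)^*(\zeta_1+\zeta_2)\le F_1^*(\zeta_1)+F_2^*(\zeta_2)$. Neither example has
a gap in \eqref{eq:poh}. The size of a rough coefficient matters already for one
equation; see Taliaferro \cite{Tal}. We do not know whether \eqref{eq:poh} alone
suffices when $f,g$ are not monotone.
\end{remark}

\proofstep{Outline of the proof.}
All three theorems reduce to one inequality along rays. We decompose $-\Delta u$ and
$-\Delta v$ into parallel intervals. Each pair of intervals satisfies an identity
with a nonnegative remainder. This comparison is due to OpenAI \cite{OpenAI}, and the
same sign underlies continuous Steiner symmetrization \cite{Brock,CHVY}. The idea of
collecting the remainders in a defect $D$, whose vanishing forces radial symmetry, is
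due to Guo, Hu, Peng and Yuan \cite{GHPY}.

Without a gap, the energy cannot absorb the cutoff errors. Our main step is a cutoff
that is constant near every isolated concentration of the sources, at every scale.
All other concentrations have a comparable neighbor, so the defect controls them.
This gives
\[
D(B_R)\le C(N)\,R^{N-2}\,\bar u(R)\,\bar v(R),
\]
where bars denote spherical means. The right-hand side is bounded. If it tends to
zero along a sequence, then $D=0$. Otherwise we show that the solution is
asymptotically radial, and a differential inequality for its spherical means gives a
contradiction. No earlier Liouville theorem for \eqref{eq:system} is used.

\proofstep{Organization of the paper.}
Section \ref{sec:reduction} reduces the theorems to Proposition \ref{prop:rigid}.
Section \ref{sec:defect} constructs the cutoff and bounds the defect.
Section \ref{sec:infinity} studies the solution at infinity and finishes the proof.

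\section{Reduction to an inequality along rays}\label{sec:reduction}

\subsection{Notation and the rigidity statement}

Put $n=N-2$. Let $\Gamma(x)=\Gamma(|x|)=|x|^{-n}/(n|S^{N-1}|)$, and let $de$ be the
uniform probability measure on $S^{N-1}$. Balls are open, and $B_r=B(0,r)$. We
consider positive $u,v\in C^2(\R^N)$ with
\[
\rho:=-\Delta u>0,\qquad \sigma:=-\Delta v>0,
\]
and set $\mu=\rho\,dx$, $\nu=\sigma\,dx$, $M=\mu+\nu$. The mean of $u$ over
$\partial B(x,r)$ is $\bar u(x,r)$, and $\bar u(r)=\bar u(0,r)$. By the Riesz
representation and Newton's theorem, there is a constant $c_u\ge0$ with
\begin{equation}\label{eq:riesz}
u=c_u+\Gamma*\rho,\qquad
\bar u(x,r)=c_u+\int\Gamma(\max\{r,|y-x|\})\,d\mu(y).
\end{equation}
Thus $\bar u(x,r)$ decreases in $r$, and
\begin{equation}\label{eq:basic}
u\ge2^{-n}\bar u(R)\ \text{ on }B_R,\qquad \mu(B(x,r))\le C(N)r^n\bar u(x,r).
\end{equation}
Statements about $(u,\rho,\mu)$ have counterparts for $(v,\sigma,\nu)$, which we use
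without comment. For a critical pair $(p,q)$ set
\[
\alpha=\frac N{q+1},\quad\beta=\frac N{p+1},\quad
\theta_1=1-\frac\beta N=\frac p{p+1},\quad\theta_2=1-\frac\alpha N=\frac q{q+1}.
\]
Then $\alpha+\beta=n$ and $\theta_1+\theta_2=(N+2)/N$.

For $e\in S^{N-1}$ and $0<\tau<\rho(x)$, let $b_\rho(x,e,\tau)$ be the first point of
the ray $\{x+se:s>0\}$ at which $\rho=\tau$. Define $b_\sigma$ likewise, and put
\begin{equation}\label{eq:P}
\begin{aligned}
\cP(x,e)={}&\theta_1v(x)\rho(x)+\theta_2u(x)\sigma(x)\\
&-\int_0^{\rho(x)}v(b_\rho(x,e,\tau))\,d\tau
-\int_0^{\sigma(x)}u(b_\sigma(x,e,\tau))\,d\tau.
\end{aligned}
\end{equation}
An integrand is taken to be zero when the point does not exist. The distance from
$x$ to $b_\rho$ is lower semicontinuous in $(x,e,\tau)$, so all integrands below are
measurable. We write $\cP(x)=\int\cP(x,e)\,de$.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $(p,q)$ be critical and let $u,v$ be as above. Assume that $\cP(x,e)\ge0$ for all
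$x,e$, and that
\begin{equation}\label{eq:decay}
\bar u(R)\le CR^{-\alpha},\qquad\bar v(R)\le CR^{-\beta}\qquad(R\ge1).
\end{equation}
Then $u,v,\rho,\sigma$ are radial and nonincreasing about a common point, and
$\cP=0$ almost everywhere.
\end{proposition}

\subsection{Decay of the spherical means}

\begin{lemma}\label{lem:decay}
Let $(p,q)$ be critical. Suppose that $\rho\ge h_1(u,v)$ and $\sigma\ge h_2(u,v)$,
where $h_1,h_2$ are nondecreasing in each variable and, for some $c>0$,
\[
th_1(s,t)+sh_2(s,t)\ge c(s^{q+1}+t^{p+1})\qquad(0<s\le u(0),\ 0<t\le v(0)).
\]
Then \eqref{eq:decay} holds.
\end{lemma}

\begin{proof}
Take $s=2^{-n}\bar u(R)$, $t=2^{-n}\bar v(R)$ and $\lambda^N=s^{q+1}+t^{p+1}$. Then
$s\le\lambda^\alpha$ and $t\le\lambda^\beta$. By \eqref{eq:basic},
$h_1(s,t)\le CR^{-2}s$ and $h_2(s,t)\le CR^{-2}t$. Hence
$\lambda^N\le CR^{-2}st\le CR^{-2}\lambda^n$, that is, $\lambda\le C/R$.
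\end{proof}

\subsection{Reduction of the three theorems}

\begin{proposition}\label{prop:reduction}
Proposition \ref{prop:rigid} implies Theorems \ref{thm:main}, \ref{thm:ineq} and
\ref{thm:H}.
\end{proposition}

\begin{proof}
\proofstep{Step 1: Theorem \ref{thm:ineq}.}
At $b=b_\rho(x,e,\tau)$ we have $f(v(b))\le\tau$, so
$v(b)\le|\{t>0:f(t)\le\tau\}|$. Therefore
\begin{equation}\label{eq:ray}
\int_0^{\rho(x)}v(b_\rho)\,d\tau\le\int_0^\infty(\rho(x)-f(t))_+\,dt
=F^*(\rho(x))\le\frac p{p+1}v(x)\rho(x).
\end{equation}
Choose a critical pair $(p',q')$ with $p'\ge p$ and $q'\ge q$. By \eqref{eq:ray} and
its counterpart, $\cP(x,e)\ge0$ for this pair.

Since $\Gamma*f(v)$ is finite, $\inf v=0$. From $F^*(\rho)\ge v\rho-F(v)$ and
\eqref{eq:ineq} we get $vf(v)\le v\rho\le(p'+1)F(v)$. Thus $F(t)/t^{p'+1}$ is
nonincreasing on $(0,v(0)]$, and $f(t)\ge F(t)/t\ge ct^{p'}$ there. The same holds
for $g$, so Lemma \ref{lem:decay} applies.

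Proposition \ref{prop:rigid} now gives radial symmetry and $\cP=0$ a.e. This forces
$(p',q')=(p,q)$ and equality in \eqref{eq:ray} a.e. For $0<\tau<\max\rho$, let
$w(\tau)$ be the value of $v$ on the boundary of the ball $\{\rho>\tau\}$, and let
$S(\tau)=\int_0^\tau w$. The equality reads $S(\rho)=\theta_1v\rho$, and by
continuity it holds everywhere. On the boundary of $\{\rho>\tau\}$ it becomes
$S(\tau)=\theta_1\tau w(\tau)$. Hence $S(\tau)=c\tau^{1/\theta_1}$ and $\rho=c_1v^p$.
Similarly $\sigma=c_2u^q$. As $pq>1$, we may multiply $u,v$ by constants so that
$c_1=c_2=1$, and then translate and rescale so that the center is $0$ and $u(0)=1$.

It remains to recall why $(u,v)=(U,V)$. If $v(0)>V(0)$, the radial equations show
that $u-U$ decreases and $v-V$ increases as long as $v>V$, hence for all $r$. This
contradicts $v\to0$. The case $v(0)<V(0)$ is excluded in the same way, and
uniqueness for the radial initial value problem concludes the argument.

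\proofstep{Step 2: Theorem \ref{thm:main}.}
Let $(u,v)$ be a positive solution. Put $a=\inf F(t)/(tf(t))$ and
$b=\inf G(s)/(sg(s))$, so that $a+b\ge n/N$. If $b=0$, then $a\ge n/N$, and
$f(t)\ge F(t)/t\ge ct^{2/n}$ for $t\le1$. Since $v\ge c|x|^{-n}$ for large $|x|$, we
get $\rho\ge c|x|^{-2}$ there and $\Gamma*\rho=\infty$, which is absurd. So $b>0$,
and likewise $a>0$.

Choose a critical pair with $1/(p+1)\le a$ and $1/(q+1)\le b$. Since
$F^*(f(t))=tf(t)-F(t)$, \eqref{eq:ineq} holds and $(u,v)$ is a $(p,q)$-bubble. In
particular $f(t)/t^p$ and $g(t)/t^q$ are constant on the ranges of $v$ and $u$.
Conversely, if these quotients are constant near zero, then suitable bubbles of
small height solve \eqref{eq:system}.

\proofstep{Step 3: Theorem \ref{thm:H}.}
By \eqref{eq:pohH}, $\lambda^{-N}H(\lambda^\alpha s,\lambda^\beta t)$ is
nonincreasing in $\lambda$. If $H(s_0,0)=0$ for some $s_0>0$, then $H(s,0)=0$ for
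$s\ge s_0$, and convexity gives $H(s,1)\le\frac12H(0,2)$ for such $s$. This
contradicts $H_u(s,1)\ge H_u(1,1)>0$ for $s\ge1$. The other axis is treated alike,
so $H>0$ away from the origin. The monotonicity in $\lambda$ now gives
$sH_u+tH_v\ge H\ge c(s^{q+1}+t^{p+1})$ on bounded sets, and Lemma \ref{lem:decay}
applies. It suffices to prove
\begin{equation}\label{eq:PH}
\cP(x,e)\ge\Bigl(H-\frac{uH_u}{q+1}-\frac{vH_v}{p+1}\Bigr)(u(x),v(x)).
\end{equation}

Restrict all functions to the segment $x+se$, $0\le s\le T$, and let
$\rho_*(s)=\min_{[0,s]}\rho$, $\sigma_*(s)=\min_{[0,s]}\sigma$. Since
$\int_{\rho_*(T)}^{\rho(x)}v(b_\rho)\,d\tau=\int_0^Tv\,d(-\rho_*)$, inequality
\eqref{eq:PH} follows by letting $T\to\infty$ in
\begin{equation}\label{eq:path}
\int_0^Tv\,d(-\rho_*)+\int_0^Tu\,d(-\sigma_*)\le\bigl(v\rho+u\sigma-H(u,v)\bigr)(x).
\end{equation}
We prove \eqref{eq:path} for every continuous positive path $(u,v)$, with
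$(\sigma,\rho)=\nabla H(u,v)$. We may add $\eps(s^2+t^2)$ to $H$, because the running
minima converge uniformly as $\eps\to0$. Then
$H^*(\xi,\zeta)=\max_{s,t\ge0}(s\xi+t\zeta-H(s,t))$ is nonnegative and $C^1$, and its
gradient is the unique maximizer $(\hat s,\hat t)$.

By convexity, $\hat s$ is nondecreasing in $\xi$. Since $\hat t$ maximizes
$t\zeta-H(\hat s,t)$ and $H_v$ is nondecreasing in its first variable, $\hat t$ is
nonincreasing in $\xi$. The measure $d\rho_*$ is carried by $\{\rho_*=\rho\}$, where
$\hat t(\sigma_*,\rho_*)\ge\hat t(\sigma,\rho)=v$. Similarly
$\hat s(\sigma_*,\rho_*)\ge u$ on $\{\sigma_*=\sigma\}$. By the chain rule, the left
side of \eqref{eq:path} is at most
$-\int_0^TdH^*(\sigma_*,\rho_*)\le H^*(\sigma(x),\rho(x))$, which is the right side.
\end{proof}

\section{A defect estimate}\label{sec:defect}

From now on $(u,v)$ satisfies the hypotheses of Proposition \ref{prop:rigid}. By
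\eqref{eq:riesz} and \eqref{eq:decay}, $u=\Gamma*\rho$ and $v=\Gamma*\sigma$. This
section uses only these two formulas and $\cP\ge0$. They are preserved by
\begin{equation}\label{eq:scale}
(u,v)\mapsto\bigl(a\,u(x_0+r\,\cdot),\ b\,v(x_0+r\,\cdot)\bigr),\qquad a,b,r>0.
\end{equation}

\subsection{Intervals and the defect}

Fix $e\in S^{N-1}$. Define a measure $\pi_e$ on intervals parallel to $e$ by
\[
\int\psi\,d\pi_e=\int_0^\infty\!\int_{e^\perp}\sum_I\psi(I)\,dx'\,d\tau,
\]
where $I$ runs over the components of $\{\rho>\tau\}\cap(x'+\R e)$. Let
$I_{x,e,\tau}$ be the component through $x$. Its endpoints are
$b_\rho(x,\pm e,\tau)$. With arc length on $I$, Fubini's theorem gives
\begin{equation}\label{eq:layer}
\int\!\!\int_I\psi(x,I)\,dx\,d\pi_e(I)
=\int_{\R^N}\int_0^{\rho(x)}\psi(x,I_{x,e,\tau})\,d\tau\,dx.
\end{equation}
The intervals of $\sigma$ are denoted by $J$, and their measure by $\pi_e'$. We write
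$d\pi=d\pi_e\,de$, $d\pi'=d\pi_e'\,de$ and $d\Pi=d\pi_e(I)\,d\pi_e'(J)\,de$.

The part of $\rho$ carried by long intervals is
\[
\rho_{e,\ell}(x)=|\{\tau\in(0,\rho(x)):I_{x,e,\tau}\not\subset B(x,\ell)\}|,\qquad
\rho_\ell=\int\rho_{e,\ell}\,de.
\]
Such an interval contains one of the points $x\pm se$ for each $0<s\le\ell$. Hence
\begin{equation}\label{eq:long}
\rho_{e,\ell}(x)\le\min\{\rho(x),\ \rho(x+se)+\rho(x-se)\},\qquad
\rho_\ell(x)\le\frac{2\mu(B(x,\ell))}{|B_\ell|}.
\end{equation}
Letting $\ell\to\infty$ and using \eqref{eq:basic}, we see that almost every interval
is bounded. Next let $r\le\ell$ and $0<\eta<1$. Markov's inequality for
$e\mapsto\int_{B(x,r)}\rho_{e,\ell}$ shows that
\begin{equation}\label{eq:short}
\int_{I\subset B(x,2\ell)}|I|\,d\pi_e
\ge\mu(B(x,r))-\frac2\eta\Bigl(\frac r\ell\Bigr)^N\mu(B(x,2\ell))
\end{equation}
for all $e$ outside a set of measure at most $\eta$.

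For a bounded interval $I$, let $m_I$ be the $e$-coordinate of its midpoint, let
$\av w_I$ be the mean of $w$ over its two endpoints, and let
$\Gamma_I(z)=\int_I\Gamma(z-x)\,dx$. Note that $u=\int\Gamma_I\,d\pi_e$. By
\eqref{eq:P} and \eqref{eq:layer}, every bounded $\phi\ge0$ with compact support
satisfies
\begin{equation}\label{eq:endpoints}
\int\Bigl(\int_I\phi\Bigr)\av v_I\,d\pi+\int\Bigl(\int_J\phi\Bigr)\av u_J\,d\pi'
=\int\phi\,(\theta_1v\rho+\theta_2u\sigma-\cP)\,dx.
\end{equation}
Finally, put $\Theta_e(z)=(2-n(z\cdot e)^2/|z|^2)\Gamma(z)$. Then
\begin{equation}\label{eq:Theta}
|\Theta_e|\le N\Gamma,\qquad\int\Theta_e\,de=(\theta_1+\theta_2)\Gamma.
\end{equation}
The next lemma is the interval comparison of \cite{OpenAI,GHPY}, in the form we need.

\begin{lemma}\label{lem:pair}
Let $I,J$ be bounded intervals on distinct lines parallel to $e$. Then
\begin{equation}\label{eq:pair}
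\fd(I,J):=|I|\av{\Gamma_J}_I+|J|\av{\Gamma_I}_J-\int_I\!\int_J\Theta_e(x-y)
\ \ge\ c(N)\frac{(m_I-m_J)^2|I||J|}{\operatorname{diam}(I\cup J)^N}.
\end{equation}
\end{lemma}

\begin{proof}
Identify $I,J$ with real intervals through $s=x\cdot e$, $t=y\cdot e$. Write
$\Gamma(x-y)=k(s-t)$ and $m=m_I-m_J$. We may assume $m\ge0$. Integrating
\[
\partial_s\bigl((s-m_I)k\bigr)+\partial_t\bigl((t-m_J)k\bigr)
=2k+(s-t)k'-mk'=\Theta_e-mk'
\]
over $I\times J$ gives $\fd=-m\int_\R k'\omega$, where $\omega(s)=|I\cap(J+s)|$. The
function $\omega$ is a nonincreasing function of $|s-m|$, so
$\omega(s)\ge\omega(-s)$ for $s>0$. On its support,
$-k'(s)/s\ge c':=c(N)\operatorname{diam}(I\cup J)^{-N}$. Since $k'$ is odd,
\[
\fd\ge c'm\int_0^\infty s\,(\omega(s)-\omega(-s))\,ds=c'm^2|I||J|.\qedhere
\]
\end{proof}

Pairs on a common line form a $\Pi$-null set. We define the \emph{defect}
\[
D(\Omega)=\int_\Omega\cP\,dx+\int_{I\cup J\subset\Omega}\fd\,d\Pi.
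\]
Under \eqref{eq:scale} it is multiplied by $abr^{-n}$, as is $\int v\rho$. The main
result of this section is the following.

\begin{proposition}[Defect estimate]\label{prop:defect}
For every ball,
\[
D(B(x,r))\le C(N)\bigl[\mu(B(x,8r))\,\bar v(x,r)+\nu(B(x,8r))\,\bar u(x,r)\bigr].
\]
In particular, $D(B_R)\le C(N)R^n\bar u(R)\bar v(R)$.
\end{proposition}

\subsection{The localized inequality}

Fix $K\ge4$. Write $v=v_0+v_1$ with $v_0=\Gamma*(\sigma1_{B_K})$, and $u=u_0+u_1$
likewise. Let $\phi:\R^N\to[0,1]$ be continuous and zero outside $B_2$. Put
$\phi_I=\inf_I\phi$ and
\begin{gather*}
T_1=\inf_{B_2}v_1\int\phi_I|I|\,d\pi-\theta_1\int\phi v_1\rho,\qquad
T_2=\inf_{B_2}u_1\int\phi_J|J|\,d\pi'-\theta_2\int\phi u_1\sigma,\\
\cE(\phi)=\int\Bigl(\operatorname*{osc}_{I\cup J}\phi\Bigr)
\int_{I\cap B_K}\int_{J\cap B_K}\Gamma(x-y)\,dy\,dx\,d\Pi.
\end{gather*}
These quantities are finite by \eqref{eq:layer}.

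\begin{lemma}\label{lem:local}
If $\phi=1$ on $B_s$, then $D(B_s)+T_1+T_2\le N\cE(\phi)$. In particular, $D$ is
finite on every ball.
\end{lemma}

\begin{proof}
Multiply the definition of $\fd$ by $\phi_{IJ}=\min\{\phi_I,\phi_J\}$, which vanishes
unless $I\cup J\subset B_2$. For each $I$,
\[
\int\phi_{IJ}|I|\av{\Gamma_J}_I\,d\pi_e'(J)\le\phi_I|I|\av{v_0}_I
\le\Bigl(\int_I\phi\Bigr)\av v_I-\phi_I|I|\inf_{B_2}v_1.
\]
Together with its counterpart and \eqref{eq:endpoints}, this gives
\[
D(B_s)+T_1+T_2\le\int\phi(\theta_1v_0\rho+\theta_2u_0\sigma)
-\int\phi_{IJ}\int_I\!\int_J\Theta_e\,d\Pi.
\]
By \eqref{eq:layer} and \eqref{eq:Theta}, the right-hand side equals
\[
\int\int_{I\cap B_K}\int_{J\cap B_K}
\Bigl(\frac{\theta_1\phi(x)+\theta_2\phi(y)}{\theta_1+\theta_2}-\phi_{IJ}\Bigr)
\Theta_e(x-y)\,dy\,dx\,d\Pi\le N\cE(\phi).
\]
Finiteness on every ball follows by rescaling.
\end{proof}

\subsection{Choice of the cutoff}

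\begin{lemma}[Adapted cutoff]\label{lem:cutoff}
Let $0<\eps<1$ and $1\le s<t\le2$. There is a continuous $\phi$ with
$1_{B_s}\le\phi\le1_{B_t}$ such that $|\phi(x)-\phi(y)|\le\eps+3|x-y|/(t-s)$ and
\[
\cE(\phi)\le\eps D(B_t)+C(N,K,\eps)(t-s)^{-N}\mu(B_{2K})\,\nu(B_{2K}).
\]
\end{lemma}

\begin{proof}
Fix $\kappa=\kappa(N)\in(0,1)$ such that $\{e:|e\cdot\omega|\ge\kappa\}$ has measure
at least $1/2$ for unit vectors $\omega$. The numbers $Q=Q(N)\ge16$ and
$\eps'\in(0,\eps/2]$ will be chosen in Steps 3 and 4. Set
\[
\delta=\frac{t-s}3,\qquad L=\frac{8Q}\kappa,\qquad
r_k=\frac{\eps'\delta}L\,Q^{-k}\quad(k\ge0).
\]
In this proof $C$ depends only on $N$ and $Q$.

\proofstep{Step 1: Dominant points.}
For $k\ge1$ define
\[
\mu_k(x)=\bigl(\mu(B(x,r_k))-16(8/Q)^N\mu(B(x,r_{k-1}/4))\bigr)_+,
\]
define $\nu_k$ likewise, and put $w_k=\mu_k\nu_k$. Suppose that
\begin{equation}\label{eq:shell}
Lr_k/8\le|x-y|\le4Lr_k.
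\end{equation}
Apply \eqref{eq:short} with $r=r_k$, $\ell=r_{k-1}/8$ and $\eta=1/8$, to $\mu$ at $x$
and to $\nu$ at $y$. For a set of directions of measure at least $1/4$, both
inequalities hold and $|e\cdot(x-y)|\ge\kappa|x-y|\ge8\ell$. For these directions,
intervals $I\subset B(x,2\ell)$ and $J\subset B(y,2\ell)$ satisfy
$|m_I-m_J|\ge\kappa|x-y|/2$ and lie in $B(x,8Lr_k)$. Lemma \ref{lem:pair} gives
\[
\mu_k(x)\nu_k(y)\le Cr_k^nD(B(x,8Lr_k)),
\]
and the same bound holds for $\mu_k(y)\nu_k(x)$.

Call $x$ \emph{$k$-dominant} if $w_k(x)>w_k(y)$ for every $y$ satisfying
\eqref{eq:shell}. If $x$ is not $k$-dominant, then for some such $y$,
\begin{equation}\label{eq:nondominant}
w_k(x)\le\sqrt{w_k(x)w_k(y)}\le Cr_k^nD(B(x,8Lr_k)).
\end{equation}

\proofstep{Step 2: Collapsing the dominant points.}
Two $k$-dominant points cannot satisfy \eqref{eq:shell}. Choose a maximal set of
$k$-dominant points $z$ with mutual distances greater than $4Lr_k$. Every
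$k$-dominant point lies within $Lr_k/8$ of one of them, and the balls $B(z,2Lr_k)$
are disjoint. Let $\Psi_k$ be the identity outside these balls, and set
\[
\Psi_k(x)=z+2(|x-z|-Lr_k)_+\frac{x-z}{|x-z|}\qquad\text{in }B(z,2Lr_k).
\]
The map $\Psi_k$ is $2$-Lipschitz, moves points by at most $Lr_k$, and is constant on
each $B(z,Lr_k)$. Since $\sum_j2^jr_j<\infty$, the limit
$\Phi_k=\lim_{j\to\infty}\Psi_k\circ\dots\circ\Psi_j$ exists uniformly. For $k\ge0$,
\[
\Phi_1=\Psi_1\circ\dots\circ\Psi_k\circ\Phi_{k+1},\qquad
|\Phi_{k+1}(x)-x|\le L\sum_{j>k}r_j\le Lr_k/8.
\]
Let $\chi:\R^N\to[0,1]$ be $\delta^{-1}$-Lipschitz, equal to $1$ on $B_{s+\delta}$
and to $0$ outside $B_{t-\delta}$. Define $\phi=\chi\circ\Phi_1$. As $\Phi_1$ moves
points by at most $\eps'\delta/8$, we have
$1_{B_s}\le\phi\le1_{B_{t-\delta/2}}$ and the stated bound on $|\phi(x)-\phi(y)|$.
The last display also gives
\begin{equation}\label{eq:holder}
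|\phi(x)-\phi(y)|\le2^kLr_k/\delta=\eps'(2/Q)^k\qquad\text{if }|x-y|\le r_k.
\end{equation}
If $x$ is $k$-dominant, then $\Phi_{k+1}$ maps $B(x,4r_k)$ into one of the balls
$B(z,Lr_k)$. Hence $\phi$ is constant on $B(x,4r_k)$.

\proofstep{Step 3: The energy at each scale.}
Let $\Omega_k$ be the open set of points $x$ such that $\phi$ is not constant on
$B(x,4r_k)$. Put
\[
E_k=r_k^{-N-n}\int_{\Omega_k}\mu(B(x,r_k))\,\nu(B(x,r_k))\,dx.
\]
Let $k\ge1$. Points $x\in\Omega_k$ are not $k$-dominant, and they satisfy
$B(x,8Lr_k)\subset B_t$. By \eqref{eq:nondominant} and Fubini's theorem,
$r_k^{-N-n}\int_{\Omega_k}w_k\le CD(B_t)$. With constants $C_N$ independent of $Q$,
\begin{align*}
\mu(B(x,r_k))\nu(B(x,r_k))\le w_k(x)
&+C_NQ^{-N}\mu(B(x,r_{k-1}/4))\,\nu(B(x,r_k))\\
&+C_NQ^{-N}\mu(B(x,r_k))\,\nu(B(x,r_{k-1}/4)).
\end{align*}
If $x\in\Omega_k$ and $|y-x|<r_{k-1}/4$, then $y\in\Omega_{k-1}$ and
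$B(x,r_{k-1}/4)\subset B(y,r_{k-1})$. Averaging over such $y$ and integrating first
in $x$, we find
\[
\int_{\Omega_k}\mu(B(x,r_{k-1}/4))\,\nu(B(x,r_k))\,dx
\le C_NQ^{-N}r_{k-1}^{N+n}E_{k-1}.
\]
The other term is symmetric. Since $Q^{-2N}Q^{N+n}=Q^{-2}$, we obtain
$E_k\le CD(B_t)+C_NQ^{-2}E_{k-1}$. Fix $Q$ with $C_NQ^{-2}\le1/2$. Then, for all
$k\ge0$,
\begin{equation}\label{eq:Ek}
E_k\le CD(B_t)+E_0\le CD(B_t)+Cr_0^{-n}\mu(B_3)\nu(B_3).
\end{equation}

\proofstep{Step 4: Summation.}
The quantity $\cE(\phi)$ is an integral over configurations $(e,I,J,x,y)$ with
$x\in I$, $y\in J$, against the measure $\Gamma(x-y)\,dy\,dx\,d\Pi$. Sort them by
\[
\lambda=\max\Bigl\{|x-y|,\ \sup_{x'\in I}|x'-x|,\ \sup_{y'\in J}|y'-y|\Bigr\}.
\]
By \eqref{eq:layer}, the configurations with $x,y\in B(z,a)$ and $\lambda>\ell$,
where $\ell\le a$, have mass at most
\begin{equation}\label{eq:mass}
\begin{aligned}
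&\iint_{B(z,a)^2}\Gamma(x-y)\bigl[1_{|x-y|>\ell}\,\rho(x)\sigma(y)
+\rho_\ell(x)\sigma(y)+\rho(x)\sigma_\ell(y)\bigr]\\
&\qquad\le Ca^2\ell^{-N}\mu(B(z,2a))\,\nu(B(z,2a)).
\end{aligned}
\end{equation}
Here we used \eqref{eq:long} and $\int_{B(z,a)}\Gamma(x-y)\,dx\le Ca^2$.

Suppose $r_{k+1}/4<\lambda\le r_k/4$. Then $I\cup J\subset\overline{B(x,r_k/2)}$, so
\eqref{eq:holder} bounds the oscillation by $\eps'(2/Q)^k$. If the oscillation is not
zero, then every $z\in B(x,r_k/4)$ lies in $\Omega_k$, and $x,y\in B(z,r_k/2)$.
Average over such $z$ and use \eqref{eq:mass} with $a=r_k/2$, $\ell=r_{k+1}/4$. These
configurations contribute at most $C\eps'(2/Q)^kE_k$ to $\cE(\phi)$.

For $\lambda>r_0/4$, bound the oscillation by $1$ and use \eqref{eq:mass} with $z=0$,
$a=K$. Summing and inserting \eqref{eq:Ek}, we get
\[
\cE(\phi)\le C\eps'D(B_t)+CK^2r_0^{-N}\mu(B_{2K})\nu(B_{2K}).
\]
Take $\eps'=c(N)\eps$ with $c(N)$ small.
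\end{proof}

\subsection{Absorption and a decay inequality for the mass}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
By \eqref{eq:scale} we may take $x=0$ and $r=1$. Let $K=4$ and
$\Lambda=\mu(B_8)\bar v(1)+\nu(B_8)\bar u(1)$. By \eqref{eq:riesz},
$v_1\le2^n\bar v(1)$ on $B_2$, so $T_1+T_2\ge-C\Lambda$. By \eqref{eq:basic},
$\mu(B_8)\nu(B_8)\le C\Lambda$. Lemmas \ref{lem:local} and \ref{lem:cutoff} give
\[
D(B_s)\le2^{-N-1}D(B_t)+C(t-s)^{-N}\Lambda\qquad(1\le s<t\le2).
\]
Iterate along the radii $2-2^{-j}$. Since $D(B_2)<\infty$, this yields
$D(B_1)\le C\Lambda$. The last assertion follows from \eqref{eq:basic}.
\end{proof}

The terms $T_1,T_2$ are in fact positive up to errors. Put
$\gamma=(1-\max\{\theta_1,\theta_2\})/4$. Fix $K\ge8$ so large that
$|\Gamma(x-y)/\Gamma(y)-1|\le\gamma$ for $|x|\le2$ and $|y|\ge K$.

\begin{lemma}\label{lem:massdecay}
Suppose that $\bar u(x,r),\bar v(x,r)\le C_0$. Suppose also that the parts of $\mu$
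and $\nu$ outside $B(x,Kr)$ both have potential at least $1/C_0$ at $x$. Then for
$0<\eps<1$,
\[
M(B(x,r))\le C\eps M(B(x,2Kr))+C_\eps r^{-n}M(B(x,2Kr))^2
+C\int_{B(x,2r)}(\rho_{\eps r}+\sigma_{\eps r}),
\]
where $C$ depends only on $N,p,C_0$, and $C_\eps$ also on $\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale} with $a=b=1$, we may take $x=0$ and $r=1$. Let $\phi$ be given by
Lemma \ref{lem:cutoff} with $s=1$, $t=2$. If $y\in I\subset B(y,\eps)$, then
$\phi_I\ge\phi(y)-4\eps$. By \eqref{eq:layer},
\[
\int\phi_I|I|\,d\pi\ge\int\phi\rho-4\eps\mu(B_2)-\int_{B_2}\rho_\eps.
\]
On $B_2$ we have $|v_1/v_1(0)-1|\le\gamma$. Since
$1-\gamma-\theta_1(1+\gamma)\ge2\gamma$, it follows that
\[
T_1\ge v_1(0)\Bigl(2\gamma\mu(B_1)-4\eps\mu(B_2)-\int_{B_2}\rho_\eps\Bigr),
\qquad C_0^{-1}\le v_1(0)\le C_0,
\]
and similarly for $T_2$. On the other hand, Lemmas \ref{lem:local} and
\ref{lem:cutoff} give $T_1+T_2\le N\eps D(B_2)+C_\eps M(B_{2K})^2$. Finally,
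$D(B_2)\le CM(B_{16})$ by Proposition \ref{prop:defect}.
\end{proof}

\section{Estimates at infinity and proof of the theorems}\label{sec:infinity}

Proposition \ref{prop:defect} and \eqref{eq:decay} show that $D(\R^N)<\infty$. To
see that the defect vanishes, we prove the following.

\begin{proposition}\label{prop:fast}
$\liminf_{R\to\infty}R^n\bar u(R)\bar v(R)=0$.
\end{proposition}

In Subsections \ref{sec:radial}--\ref{sec:ode} we assume that this fails, and
constants may depend on the solution. We write $\asymp$ for two-sided bounds with
positive constants. By \eqref{eq:decay}, for $R\ge1$,
\begin{equation}\label{eq:twosided}
\bar u(R)\asymp R^{-\alpha},\quad\bar v(R)\asymp R^{-\beta},\quad
\mu(B_R)\asymp R^\beta,\quad\nu(B_R)\asymp R^\alpha.
\end{equation}
Indeed, the upper bounds for the masses come from \eqref{eq:basic}. The lower bounds
follow from $\bar u(R)\le\Gamma(R)\mu(B_{TR})+\bar u(TR)$ with a large fixed $T$.

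Set $u^R(x)=R^\alpha u(Rx)$ and $v^R(x)=R^\beta v(Rx)$. A superscript $R$ marks
objects attached to this pair. We have $D^R(\Omega)=D(R\Omega)$, and
\eqref{eq:twosided} holds for $(u^R,v^R)$ at all radii at least $1/R$, with the same
constants.

\subsection{Asymptotic radial symmetry}\label{sec:radial}

\begin{lemma}\label{lem:centered}
For every $T_0\ge1$,
\begin{equation}\label{eq:centered}
\int\min\{1,|m_I|\}\,|I\cap B_{T_0}|\,d\pi^R\longrightarrow0\qquad(R\to\infty),
\end{equation}
and the same holds for the intervals $J$. Every vague limit of $\mu^R$ or $\nu^R$ as
$R\to\infty$ is rotation invariant.
\end{lemma}

\begin{proof}
Fix $0<\ell<1$ and $T\ge T_0$. Intervals with $|m_I|\le4\ell$ contribute at most
$C\ell$. By \eqref{eq:long}, intervals not contained in $B_{2T}$ contribute at most
$CT^{\beta-N}$. By \eqref{eq:short} with $\eta=\ell$ and a small fixed $r$, we have
for large $R$
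\[
\int_{J\subset B_{2\ell}}|J|\,d\pi_e'^R\ge cr^\alpha-C_\ell r^N>0,
\]
except for directions in a set of measure at most $\ell$. The exceptional directions
contribute at most $C\ell$.

Each remaining $I$ satisfies $I\not\subset B_\ell$. For such $I$ and for
$J\subset B_{2\ell}$, Lemma \ref{lem:pair} gives $\fd(I,J)\ge c(\ell,T)|I||J|$. So
the remaining contribution is at most $C(\ell,T)(D(\R^N)-D(B_{\ell R}))$, which tends
to zero. Let $\ell\to0$ and $T\to\infty$ to obtain \eqref{eq:centered}.

Let $S_e$ be the reflection in $e^\perp$, and let $\psi$ be Lipschitz with support in
$B_{T_0}$. Since $S_eI=I-2m_Ie$,
\[
\Bigl|\int_I(\psi-\psi\circ S_e)\Bigr|\le C\min\{1,|m_I|\}\,|I\cap B_{T_0+2}|.
\]
Hence $\int|\int(\psi-\psi\circ S_e)\,d\mu^R|\,de\to0$. Every limit measure is
therefore invariant under all $S_e$, and these generate the orthogonal group.
\end{proof}

\subsection{Pointwise bounds}

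The next lemma excludes concentration far from the origin. It plays the role that
Schoen's Harnack inequality has for the scalar critical equation; see \cite{LiZhang}.

\begin{lemma}\label{lem:pointwise}
For $x\ne0$ we have $u\le C|x|^{-\alpha}$, $v\le C|x|^{-\beta}$,
$\rho\le C|x|^{\beta-N}$ and $\sigma\le C|x|^{\alpha-N}$.
\end{lemma}

\begin{proof}
It suffices to bound $u^R,v^R,\rho^R,\sigma^R$ at points $x$ with $|x|=1$, uniformly
for large $R$. We drop the superscript. By \eqref{eq:basic} and \eqref{eq:twosided},
$u,v\ge c_0>0$ on $B_2$.

A rotation invariant measure with bounded mass on $B_3$ gives mass at most
$Cs^{N-1}$ to $\overline{B(x,s)}$ for $s\le1$. By Lemma \ref{lem:centered} and
compactness, there is thus a constant $A$ with the following property. For each
$r_1>0$, if $R$ is large, then
\begin{equation}\label{eq:morrey}
M(B(x,s))<As^{N-1}
\end{equation}
for all $|x|=1$ and $r_1\le s\le1$. Fix $x$. Let $r\in(0,r_1)$ be the largest radius
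at most $1$ at which \eqref{eq:morrey} fails, and let $r=0$ if there is none. We will
show that $r=0$ when $r_1$ is small. The constants below do not depend on $r_1$, $R$
or $x$. By \eqref{eq:riesz}, \eqref{eq:twosided} and \eqref{eq:morrey} for $s>r$, we
have $\bar u(x,r),\bar v(x,r)\le C_0$, where $\bar u(x,0)=u(x)$.

\proofstep{Step 1: The sources are bounded at good points.}
Let $W$ be the potential of the restriction of $M$ to $B(x,6r)$. Call $y$ \emph{good}
if $|y-x|\le3r$ and $W(y)\le\gamma c_0/2$. Let $0<h<1/2$ and $6r_1\le h^2$. By
\eqref{eq:morrey}, the part of $M$ in $B(x,h)\setminus B(x,6r)$ has potential at most
$Ch$ at such $y$. The potential of the part outside $B(x,h)$ is positive and harmonic
in $B(x,h)$ and at most $2C_0$ at $x$, so it oscillates by at most $Ch$ on
$B(x,h^2)$. The same holds for $\mu$ and $\nu$ separately. Fix $h$ with
$2Ch\le\gamma c_0/2$. For good $y$ we obtain
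\[
u\ge(1-\gamma)u(y),\qquad v\ge(1-\gamma)v(y)\qquad\text{on }B(x,h^2).
\]
In particular $c_0\le u(y),v(y)\le C$.

Let $z\in B(x,h^2)$, and let $e$ point from $y$ to $z$. If
$\rho(z)<\tau<\rho(y)$, then $b_\rho(y,e,\tau)$ lies on the segment $[y,z]$. So
$\cP(y,e)\ge0$ implies
\[
(1-\gamma)\bigl[v(y)(\rho(y)-\rho(z))+u(y)(\sigma(y)-\sigma(z))\bigr]
\le(1-4\gamma)\bigl[v(y)\rho(y)+u(y)\sigma(y)\bigr].
\]
Thus $\rho(y)+\sigma(y)\le C(\rho(z)+\sigma(z))$. Averaging over $z$ gives
\begin{equation}\label{eq:good}
\rho(y)+\sigma(y)\le C\qquad\text{for every good }y.
\end{equation}

\proofstep{Step 2: The radius $r$ is zero.}
Suppose $r>0$, and let $0<\eps<1$. For $y\in B(x,2r)$, the mean of $W$ over
$\partial B(y,\eps r)$ is at most $\Gamma(\eps r)M(B(x,6r))\le C\eps^{-n}r_1$. If
$r_1$ is small in terms of $\eps$, both points $y\pm\eps re$ are therefore good,
except for $e$ in a set of measure at most $\eps$. By \eqref{eq:long} and
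\eqref{eq:good},
\[
\rho_{\eps r}+\sigma_{\eps r}\le\eps(\rho+\sigma)+C\qquad\text{on }B(x,2r).
\]
If $2Kr_1\le1$, then $B_{1/2}$ lies outside $B(x,Kr)$. By \eqref{eq:twosided},
Lemma \ref{lem:massdecay} applies after enlarging $C_0$. It gives
\[
Ar^{N-1}\le M(B(x,r))\le C\eps r^{N-1}+C_\eps r^N.
\]
This is false if we choose first $\eps$ and then $r_1$ small. Hence $r=0$. Then $W=0$
and $x$ itself is good, so Step 1 gives the required bounds.
\end{proof}

\subsection{A differential inequality for the spherical means}\label{sec:ode}

\begin{proof}[Proof of Proposition \ref{prop:fast}]
Let a dot denote differentiation in $\log R$, and put
\[
X=-\frac{R\bar u'(R)}{\bar u(R)},\qquad Y=-\frac{R\bar v'(R)}{\bar v(R)},\qquad
Z=\beta X+\alpha Y.
\]
Since $\mu(B_R)=|S^{N-1}|R^nX\bar u$, \eqref{eq:twosided} gives $X,Y\asymp1$. The
equations for the means read
\begin{equation}\label{eq:riccati}
R^2\bar\rho/\bar u=\dot X+X(n-X),\qquad R^2\bar\sigma/\bar v=\dot Y+Y(n-Y).
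\end{equation}
The \emph{mean} of a function $w(R)$ is the limit of
$(\log T)^{-1}\int_1^Tw\,dR/R$ as $T\to\infty$. By \eqref{eq:twosided}, $X$ and $Y$
have means $\alpha$ and $\beta$. We write $\eps(R)$ for any nonnegative function with
mean zero.

\proofstep{Step 1: An approximate Pohozaev inequality.}
We work with $(u^R,v^R)$ and drop the superscript. In this step
$v_0=\Gamma*(\sigma1_{B_1})$ and $v_1=v-v_0$, and likewise for $u$. By
Lemma \ref{lem:pointwise}, every sequence $R\to\infty$ has a subsequence along which
$v_1$ converges uniformly on $\overline{B_1}$ and $v$ converges uniformly on
$\partial B_1$. The limits are the potentials of the limit measures, which are
rotation invariant by Lemma \ref{lem:centered}. By Newton's theorem,
\begin{equation}\label{eq:newton}
v_1=v_1(0)+o(1)\ \text{ on }\overline{B_1},\qquad
v=\bar v(1)+o(1)\ \text{ on }\partial B_1.
\end{equation}

Let $I'=I\cap B_1$ and $J'=J\cap B_1$. Integrating $\fd(I',J')\ge0$ and using
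\eqref{eq:Theta}, we get
\[
\int|I'|\av{v_0}_{I'}\,d\pi+\int|J'|\av{u_0}_{J'}\,d\pi'
\ge\int_{B_1}(\theta_1v_0\rho+\theta_2u_0\sigma).
\]
Insert $v_0=v-v_1$ and $u_0=u-u_1$, and subtract \eqref{eq:endpoints} with
$\phi=1_{B_1}$. By \eqref{eq:newton} and $\cP\ge0$,
\begin{equation}\label{eq:flux}
\frac\beta Nv_1(0)\mu(B_1)+\frac\alpha Nu_1(0)\nu(B_1)\le\Sigma+o(1),
\end{equation}
where
\[
\Sigma=\int|I'|\bigl(\av v_{I'}-\av v_I\bigr)\,d\pi
+\int|J'|\bigl(\av u_{J'}-\av u_J\bigr)\,d\pi'.
\]
By the symmetry $e\mapsto-e$, each endpoint mean may be replaced by the value at the
forward endpoint. The forward endpoints of $I$ and $I'$ differ exactly when $I$
contains the point $z$ at which its line leaves $B_1$. Parametrizing lines by $z$, we
see that the first term of $\Sigma$ equals
\[
\int_{\partial B_1}\int(z\cdot e)_+\int_0^{\rho(z)}
|I'_{z,e,\tau}|\,\bigl(v(z)-v(b_\rho(z,e,\tau))\bigr)\,d\tau\,de\,dS(z).
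\]
In the $e$-coordinate, the chord of $B_1$ is $(-h,h)$ with $h=z\cdot e$, and
$I=(a,b)$ with $a<h<b$. Hence
\[
0\le2h-|I'|=(a+h)_+\le2\min\{1,|m_I|\}.
\]
Also $|v(z)-v(b_\rho)|\le C$ by Lemma \ref{lem:pointwise}, because $|b_\rho|\ge1$.
Replacing $|I'|$ by $2z\cdot e$ therefore costs at most
\[
C\int_{\partial B_1}\int\int_0^{\rho(z)}\min\{1,|m_{I_{z,e,\tau}}|\}\,d\tau\,de\,dS(z).
\]
The integral of this quantity over $R_0\le R\le2R_0$ against $dR/R$ tends to zero as
$R_0\to\infty$, by \eqref{eq:centered} with $T_0=2$. So it has mean zero. We treat
the second term of $\Sigma$ in the same way and use \eqref{eq:P} to obtain
\[
\Sigma\le\int_{\partial B_1}\int2(z\cdot e)_+^2
\Bigl(\frac{\beta v\rho+\alpha u\sigma}N+\cP(z,e)\Bigr)\,de\,dS+\eps(R).
\]
Here $\int2(z\cdot e)_+^2\,de=1/N$. The contribution of $\cP$ has mean zero, since
$\cP^R(z)=R^N\cP(Rz)$ and $\cP\in L^1(\R^N)$.

We have $\mu(B_1)=|S^{N-1}|X\bar u(1)$, and $v_1(0)=(1-Y/n)\bar v(1)$ by
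\eqref{eq:riesz}. Divide \eqref{eq:flux} by
$|S^{N-1}|\bar u(1)\bar v(1)/N^2\asymp1$. Using \eqref{eq:newton} and
\eqref{eq:riccati}, we arrive at
\begin{equation}\label{eq:ode}
N(Z-XY)\le\dot Z+nZ-\beta X^2-\alpha Y^2+\eps(R).
\end{equation}

\proofstep{Step 2: The contradiction.}
Put $W=\alpha Y-\beta X$. Since $N=\alpha+\beta+2$, inequality \eqref{eq:ode} says
\[
\dot Z\ge2(Z-XY)+W(Y-X)-\eps(R).
\]
Now
\[
XY=\frac{Z^2-W^2}{4\alpha\beta},\qquad
Y-X=\frac{(\beta-\alpha)Z+nW}{2\alpha\beta}.
\]
We discard the positive multiples of $W^2$ and divide by $Z\asymp1$:
\[
\frac{\dot Z}Z\ge2-\frac Z{2\alpha\beta}+\frac{\beta-\alpha}{2\alpha\beta}\,W-\eps(R).
\]
The left side has mean $0$, because $\log Z$ is bounded. The functions $Z$ and $W$
have means $2\alpha\beta$ and $0$, so the right side has mean $1$. This contradiction
proves the proposition.
\end{proof}

\subsection{Radial symmetry and conclusion}

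\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Propositions \ref{prop:defect} and \ref{prop:fast} give $D(\R^N)=0$. Thus $\cP=0$
a.e. By Lemma \ref{lem:pair}, $m_I=m_J$ for $\Pi$-almost every pair. So for almost
every $e$ there is a number $\lambda(e)$ such that $m_I=m_J=\lambda(e)$ for almost
all $I$ and $J$. For such $e$, the continuous functions $\rho$ and $\sigma$ are
symmetric about the hyperplane $\{x\cdot e=\lambda(e)\}$ and nonincreasing away from
it. The function $u=\int\Gamma_I\,d\pi_e$ is symmetric about this hyperplane and
strictly decreasing away from it, and so is $v$.

Choose an orthonormal basis of such directions. The corresponding hyperplanes meet in
a point $x_0$. Moving one coordinate at a time, we see that $x_0$ is the unique
maximum point of $u$. Hence all the hyperplanes pass through $x_0$. Their normals are
dense in $S^{N-1}$, so $u,v,\rho,\sigma$ are radial and nonincreasing about $x_0$.
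\end{proof}

By Proposition \ref{prop:reduction}, this proves Theorems \ref{thm:main},
\ref{thm:ineq} and \ref{thm:H}.

\end{document}
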